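\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf A Short Proof That Fractal Percolation of Zero Area\\ Has No Directed Crossing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\noindent{\bf Abstract.}\,
Chayes, Pemantle and Peres proved that if the retention parameters of
planar fractal percolation satisfy $\prod_k p_k=0$, then a.s.\ no path in
the limit set crosses the unit square from left to right without ever
moving left. We give a shorter proof, with no induction over scales.
Up to symmetry, such a path contains the graph of a nondecreasing function,
and that graph forces a greedy walk to travel a positive distance
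horizontally. A count of disjoint events and the Cauchy--Schwarz inequality
show that, after $r$ stages of the construction, the walk travels a mean
distance of at most $2/\sum_{k\le r}(1-p_k)$.

\section{Introduction}

How regular can a curve be if it lies in a random planar set of zero area?
With the Brownian path in mind, Chayes, Pemantle and Peres (1997) studied
this question for fractal percolation, and found that zero area alone rules
out directed crossings. The purpose of this note is to give a simpler proof
of their theorem.

Fix an integer $N\ge2$ and numbers $p_k\in(0,1]$, and put $q_k=1-p_k$.
For $k\ge1$, the grid of mesh $N^{-k}$ cuts $[0,1]^2$ into $N^{2k}$ closed
{\em squares of level $k$}. {\em Mark} each square of level $k$ with
probability $q_k$, independently for all squares of all levels. A square is
{\em retained} if neither it nor any larger square containing it is marked.
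Let $A_r$ be the union of the retained squares of level $r$. Then
$A_\infty=\bigcap_r A_r$ is the limit set of fractal percolation with
decimation parameter $N$ and retention parameters $\{p_k\}$. Its expected
area is $\prod_k p_k$.

Most earlier work concerns the case $p_k=p<1$. Chayes, Chayes and Durrett
(1988) proved that for $p$ near $1$, the set $A_\infty$ connects opposite
sides of the unit square with positive probability. In contrast,
L.~Chayes (1995) proved that no $p<1$ allows a directed crossing. More
recently, for constant $p$, Buczolich et al.\ (2021) showed that $A_\infty$
is purely unrectifiable, and Ganguly, Ginsburg and Jing (2026) bounded the
number of retained squares along an up-right path. See Kolossv\'ary and
Troscheit (2025) for a survey.

\medskip
\noindent{\bf Definition.}\, A {\bf directed crossing} is the image of a
continuous map $(\gamma_1,\gamma_2):[0,1]\to[0,1]^2$ whose first coordinate
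is nondecreasing, with $\gamma_1(0)=0$ and $\gamma_1(1)=1$.

\begin{thm}[Chayes, Pemantle and Peres, 1997]\label{thm:main}
For every $N\ge2$ and every sequence $\{p_k\}$ with
$\prod_{k=1}^\infty p_k=0$, almost surely $A_\infty$ contains no directed
crossing.
\end{thm}

The original proof, the only earlier one we know in this generality, has
two parts. The first builds nearly horizontal contours of vacant squares.
Their heights are controlled by an induction over scales, which uses a
coupling with exponential variables and an inequality for the mean of a
minimum. The second part blocks the corridors between contours by triples
of vacant squares, along a suitable subsequence of levels.

Here the first part is replaced by a direct count for a single walk, which
treats all levels at once. The second part is not needed. By the following
deterministic lemma, crossings that change height and crossings that do not
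are excluded by the same estimate. A {\em monotone graph over $[a,b]$},
where $0\le a<b\le1$, is the graph of a nondecreasing function
$f:[a,b]\to[0,1]$. We do not require $f$ to be continuous.

\begin{lem}\label{lem:graph}
Every directed crossing contains the image of a monotone graph under one of
the eight symmetries of the unit square.
\end{lem}

\noindent{\bf Remark.}\, The walk used below is a close relative of the
lowest contour of Chayes, Pemantle and Peres, with the axes exchanged, and
Proposition~\ref{prop:walk} is the counterpart of their bound on its mean
height. We also follow them in using independent marks and in discarding
rational points. The last step in the proof of the proposition integrates
an inequality against the very measure that appears in it, and then
symmetrizes. This device is borrowed from the hitting estimate for Markov
chains of Benjamini, Pemantle and Peres (1995). No result from these papers
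is assumed.

\section{Proof of Theorem \ref{thm:main}}

\noindent{\bf Definitions.}\, Fix $r\ge1$ and call the squares of level $r$
{\bf cells}. Number the rows of cells $1,\dots,N^r$ from the bottom. For
$1\le k\le r$, the level-$k$ grid groups these rows into $N^k$
{\bf $k$-bands}, each made of $N^{r-k}$ consecutive rows. Write $i\sim_k j$
if rows $i$ and $j$ are in the same $k$-band.

The {\bf greedy walk} starts at a prescribed cell of the bottom row. It
steps one cell to the right if its current cell is retained, and one cell
up otherwise. It stops once it has stepped out of the unit square. Let
$L\in[0,1]$ be $N^{-r}$ times the number of its steps to the right.

\begin{prop}\label{prop:walk}
For every starting cell, $\;(q_1+\dots+q_r)\,\E L\le2$.
\end{prop}

To see why this is plausible, note that the walk must enter at least $LN^k$
squares of level $k$, and each is marked with probability $q_k$. If every
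marked square lifted the walk by its full side $N^{-k}$, we would expect a
total rise of at least $L\sum_k q_k$, whereas the rise is at most $1$.
The walk may, however, enter a square near its top. The proof deals with
this by examining one row at a time.

\medskip
\noindent{\sc Proof of Proposition \ref{prop:walk}:}\,
Let $m_i$ be $N^{-r}$ times the expected number of right steps taken in
row $i$, so that $\sum_i m_i=\E L$.

Fix a row $j$. For $1\le k\le r$, let $\mathcal S_k$ be the set of
level-$k$ squares that contain cells of row $j$. For $S\in\mathcal S_k$,
let $E_S$ be the event that
\begin{itemize}
\item[(i)] the walk visits a cell of $S$, and the first such cell is in a
row $i\le j$; and
\item[(ii)] no larger square containing $S$ is marked.
\end{itemize}
The mark of $S$ affects only the cells of $S$, so it has no influence on
whether or where the walk first arrives in $S$. Hence $E_S$ is independent
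of this mark, and the event $D_S=E_S\cap\{S\text{ is marked}\}$ has
probability $q_k\P[E_S]$.

On $D_S$ the walk climbs straight up through $S$. In doing so it steps up
out of row $j$, from a cell for which $S$ is the largest marked square
containing it. The walk steps up out of row $j$ at most once, so the events
$D_S$, taken over all levels together, are disjoint. Therefore
\begin{equation}\label{eq:disjoint}
\sum_{k=1}^r q_k\sum_{S\in\mathcal S_k}\P[E_S]\le1 .
\end{equation}

A right step in a row $i\le j$ with $i\sim_k j$ is taken from a retained
cell of some $S\in\mathcal S_k$, and then $E_S$ occurs. Each $S$ accounts
for at most $N^{r-k}$ right steps, one for each of its columns. Taking
expectations,
\[
N^r\sum_{i:\ i\le j,\ i\sim_k j}m_i\;\le\;
N^{r-k}\sum_{S\in\mathcal S_k}\P[E_S].
\]
Together with (\ref{eq:disjoint}), this gives
\begin{equation}\label{eq:row}
\sum_{k=1}^r q_kN^k\sum_{i:\ i\le j,\ i\sim_k j}m_i\le1
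\qquad\text{for every row } j .
\end{equation}

Multiply (\ref{eq:row}) by $m_j$ and sum over $j$. By the symmetry of
$m_im_j$, and then the Cauchy--Schwarz inequality for the $N^k$ bands,
\begin{align*}
\E L&\;\ge\;\sum_{k=1}^r q_kN^k\sum_{i,j:\ i\le j,\ i\sim_k j}m_im_j\\
&\;\ge\;\frac12\sum_{k=1}^r q_kN^k\sum_{k\text{-bands }B}
\Big(\sum_{i\in B}m_i\Big)^2
\;\ge\;\frac12\,(\E L)^2\sum_{k=1}^r q_k .
\end{align*}
The proposition follows. \done

\noindent{\bf Proof of Theorem \ref{thm:main} completed:}\,
Since every $p_k$ is positive, the hypothesis gives $\sum_k q_k=\infty$.
A given point lies in $A_r$ with probability at most $4p_1\cdots p_r$, so
after discarding a null event we may assume that $A_\infty$ contains no
point of $\mathbb Q^2$.

The law of $A_\infty$ is invariant under the symmetries of the unit square.
By Lemma~\ref{lem:graph}, it therefore suffices to show that a.s.\
$A_\infty$ contains no monotone graph. Shrinking the domain and taking a
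countable union, we need only consider graphs over a fixed interval $[a,b]$
whose endpoints are multiples of $N^{-s}$ for some $s\ge1$.

Let $r\ge s$, and start the greedy walk at the cell with lower left corner
$(a,0)$. Suppose that $A_\infty$ contains the graph of a nondecreasing
function $f$ on $[a,b]$. Consider a column of cells between $a$ and $b$,
and let $x$ be the midpoint of its base. As $x$ is rational, $f(x)$ is
irrational. Thus $(x,f(x))$ is interior to a cell, which must be retained.
This selects one retained cell in each of these columns, and the heights of
the selected cells are nondecreasing.

The walk starts at or below the first selected cell. If it is at or below
the selected cell of a column, it steps right no later than on reaching
that cell, and so arrives at or below the next one. Hence it crosses all
these columns, and $L\ge b-a$. By Markov's inequality and
Proposition~\ref{prop:walk},
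\[
\P[L\ge b-a]\le\frac{2}{(b-a)(q_1+\dots+q_r)}\longrightarrow0
\qquad\text{as } r\to\infty .
\]
So a.s.\ $A_\infty$ contains no monotone graph over $[a,b]$. \done

\section{Proof of Lemma \ref{lem:graph}}

If $\gamma_2$ is constant, the crossing is itself the graph of a constant
function on $[0,1]$. Otherwise, after reflecting in the line $y=1/2$ if
necessary, we have $a<b$, where $a=\gamma_2(0)$ and $b=\max\gamma_2$.
For $y\in[a,b]$ let
\[
\tau(y)=\min\{t:\gamma_2(t)\ge y\},\qquad f(y)=\gamma_1(\tau(y)).
\]
Both $\tau$ and $\gamma_1$ are nondecreasing, hence so is $f$. By
continuity $\gamma_2(\tau(y))=y$, so the crossing contains
$\{(f(y),y):a\le y\le b\}$. This set is the reflection of a monotone graph
in the diagonal. \done

\section{Concluding remarks}

\begin{enumerate}
\item The proof of Lemma~\ref{lem:graph} applies to any nonconstant path
with nondecreasing first coordinate, whether or not it reaches the sides of
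the square. So when $\prod_k p_k=0$, a.s.\ every path in $A_\infty$ with a
monotone coordinate is constant.

\item The decimation parameter may depend on the level. If stage $k$ uses
an integer $N_k\ge2$, the proof goes through with $N^k$ replaced by
$N_1\cdots N_k$, and $N^{r-k}$ by $N_{k+1}\cdots N_r$.

\item Chayes, Pemantle and Peres also asked whether $\prod_k p_k>0$ implies
that a directed crossing exists with positive probability. The argument
above does not address this converse.
\end{enumerate}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}
\item I.~Benjamini, R.~Pemantle and Y.~Peres (1995).
Martin capacity for Markov chains.
{\em Ann.\ Probab.} {\bf 23}, 1332--1346.

\item Z.~Buczolich, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, T.~Keleti and
T.~P\"oyht\"ari (2021). Fractal percolation is unrectifiable.
{\em Adv.\ Math.} {\bf 390}; arXiv:1910.11796.

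\item J.~T.~Chayes, L.~Chayes and R.~Durrett (1988).
Connectivity properties of Mandelbrot's percolation process.
{\em Probab.\ Theory Related Fields} {\bf 77}, 307--324.

\item L.~Chayes (1995). On the absence of directed fractal percolation.
{\em J.\ Phys.\ A} {\bf 28}, L295--L301.

\item L.~Chayes, R.~Pemantle and Y.~Peres (1997).
No directed fractal percolation in zero area.
{\em J.\ Statist.\ Phys.} {\bf 88}, 1353--1362; arXiv:math/9701222.

\item S.~Ganguly, V.~Ginsburg and K.~Jing (2026).
Directed fractal percolation and non-Lipschitz variants. arXiv:2610.12366.

\item I.~Kolossv\'ary and S.~Troscheit (2025).
Recent progress on fractal percolation. arXiv:2508.08150.
\end{list}

\end{document}
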